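\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{{\rm h}}
\newcommand{\nablah}{\nabla_{\rm h}}
\newcommand{\Deltah}{\Delta_{\rm h}}
\newcommand{\xh}{x_{\rm h}}
\newcommand{\yh}{y_{\rm h}}
\newcommand{\uh}{u_{\rm h}}
\newcommand{\alphah}{\alpha_{\rm h}}
\newcommand{\Lh}{L_{\rm h}}
\newcommand{\Lv}{L_{\rm v}}
\newcommand{\Gh}{G_{\rm h}}
\newcommand{\Gv}{G_{\rm v}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\widetilde{\varepsilon}}
\newcommand{\TV}{{\rm TV}}

\begin{document}
\title[$3$D anisotropic Navier-Stokes equation]
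{A short proof of the large time asymptotics for the $3$D anisotropic Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Horizontal viscosity, decay estimates, asymptotic profile, mixed norms}
\subjclass[2020]{35Q30, 35B40, 35Q35}

\begin{abstract}
We give a short proof of Fujii's theorem on small solutions of the $3$D Navier-Stokes equation with horizontal viscosity: in every $L^p$, the horizontal velocity decays like the $2$D heat kernel and has a Gaussian profile, while the vertical velocity decays like the $3$D heat kernel.
The velocity is treated as a function of the horizontal variables with values in $L^1\cap L^\infty$ of the vertical variable, and the bootstrap is run in a single time-dependent norm.
The same estimates give the refined expansions for data with a first moment, with $H^5$ regularity in place of $H^9$.
\end{abstract}
\maketitle

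\section{Introduction}\label{s1}
We study the Cauchy problem
\begin{align}\label{ANS}
\begin{cases}
\partial_tu-\Deltah u+(u\cdot\nabla)u+\nabla P=0,&\quad t>0,\ x\in\R^3,\\
\nabla\cdot u=0,&\quad t\geqslant0,\ x\in\R^3,\\
u(0,x)=u_0(x),&\quad x\in\R^3,
\end{cases}
\end{align}
for a velocity $u=(\uh,u_3)$, $\uh=(u_1,u_2)$, and a pressure $P$.
We write $x=(\xh,x_3)$, $\nablah=(\partial_1,\partial_2)$ and $\Deltah=\partial_1^2+\partial_2^2$.
The system models geophysical flows whose vertical eddy viscosity is negligible; see \cite[Chapter 4]{Ped}.
Our aim is a short proof of the description of $u(t)$ as $t\to\infty$ found by Fujii \cite{F}.

We begin with earlier work.
The well-posedness theory of \eqref{ANS} goes back to Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} and Iftimie \cite{If}, and to Paicu \cite{Pa} in a critical space.
Ji, Wu and Yang \cite{JWY} obtained $L^2$ decay rates for small solutions, and Xu and Zhang \cite{XZ} discovered that $u_3$ decays faster than $\uh$.
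Fujii \cite{F} then found the $L^p$ rates for $1\leqslant p\leqslant\infty$ and the asymptotic profiles.
His method was adapted to magnetohydrodynamics by Li \cite{Li}, and the decay estimates were carried over to a half-space by Fujii and Li \cite{FL}.

The proof in \cite{F} splits the Duhamel integral into eight terms of three types.
Each type is estimated separately in $L^1$ and in $L^\infty$, and separate rates for $\uh$ and $u_3$ are propagated through the bootstrap.
The refined expansion of $\uh$ needs, in addition, a second bootstrap at the $H^9$ level and a fixed point argument in a weighted space.

To state the results, let
\begin{gather*}
X^s:=H^s(\R^3)\cap L^1\big(\R^2_{\xh};(W^{1,1}\cap W^{1,\infty})(\R_{x_3})\big),\\
\Gh(t,\xh):=\frac{1}{4\pi t}e^{-\frac{|\xh|^2}{4t}},\qquad
\overline f(x_3):=\int_{\R^2}f(\yh,x_3)\,d\yh .
\end{gather*}
The following is the main theorem of \cite{F} (Theorem 1.1 there).

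\begin{thm}\label{thm1}
For each integer $s\geqslant5$ there is $\delta_1=\delta_1(s)>0$ with the following property.
If $u_0\in X^s$, $\nabla\cdot u_0=0$ and $\|u_0\|_{X^s}\leqslant\delta_1$, then \eqref{ANS} has a unique solution $u\in C([0,\infty);X^s)$.
With an absolute constant $C$,
\begin{align}
\|\nabla^\alpha\uh(t)\|_{L^p}&\leqslant Ct^{-(1-\frac1p)-\frac{|\alphah|}2}\|u_0\|_{X^s},\label{dec-h}\\
\|\nablah^{\alphah}u_3(t)\|_{L^p}&\leqslant Ct^{-\frac32(1-\frac1p)-\frac{|\alphah|}2}\|u_0\|_{X^s}\label{dec-3}
\end{align}
for $t>0$, $1\leqslant p\leqslant\infty$ and all multi-indices $\alpha=(\alphah,\alpha_3)$ with $|\alpha|\leqslant1$.
Moreover, with
\[
m_\h:=\overline{u_{0,\h}}-\int_0^\infty\overline{\partial_3(u_3\uh)}(\tau)\,d\tau,
\]
we have
\begin{align}
\lim_{t\to\infty}t^{1-\frac1p}\|\uh(t)-\Gh(t)m_\h\|_{L^p}&=0\qquad(1\leqslant p\leqslant\infty),\label{lim-h}\\
\lim_{t\to\infty}t^{\frac32(1-\frac1p)}\|u_3(t)-\Gh(t)\overline{u_{0,3}}\|_{L^p}&=0\qquad(1\leqslant p<\infty).\label{lim-3}
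\end{align}
\end{thm}

In fact $\overline{u_{0,3}}=0$ (Lemma \ref{lem:mom}), so we omit this term from the next statement, which concerns data with a first moment.

\begin{thm}\label{thm2}
For each integer $s\geqslant5$ there is $\delta_2=\delta_2(s)\in(0,\delta_1]$ with the following property.
Suppose that $u_0\in X^s$, $\nabla\cdot u_0=0$, $\|u_0\|_{X^s}\leqslant\delta_2$ and
\[
\|u_0\|_{\widetilde{X^s}}:=\|u_0\|_{X^s}+\||\xh|u_0\|_{L^1(\R^2_{\xh};(L^1\cap L^\infty)(\R_{x_3}))}<\infty .
\]
Then $\mu:=\overline{\xh u_{0,3}}-\int_0^\infty\overline{u_3\uh}(\tau)\,d\tau$ satisfies $\|\mu\|_{L^1\cap L^\infty}\leqslant C\|u_0\|_{\widetilde{X^s}}$, and
\begin{align}
\|\uh(t)-\Gh(t)m_\h\|_{L^p}&\leqslant C\|u_0\|_{\widetilde{X^s}}\,t^{-(1-\frac1p)-\frac12}\log t,\label{rate-h}\\
\|u_3(t)+\nablah\Gh(t)\cdot\mu\|_{L^p}&\leqslant C\|u_0\|_{\widetilde{X^s}}\,t^{-\frac32(1-\frac1p)-\frac12}\log t\label{rate-3}
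\end{align}
for $t\geqslant2$ and $1\leqslant p\leqslant\infty$, where $C$ is an absolute constant.
\end{thm}

\begin{rem}
Theorem \ref{thm2} contains the second theorem of \cite{F}, where \eqref{rate-h} is stated for $s\geqslant9$ and $p>1$.
That theorem also asserts that $\|u_3(t)\|_{L^p}$ is bounded by $C(p)\|u_0\|_{\widetilde{X^s}}t^{-(1-\frac1p)-\frac12}$, with an extra factor $\log t$ if $p=1$, and that the left side of \eqref{rate-3} is $o(t^{-(1-\frac1p)-\frac12})$ if $p>1$.
Both claims follow from \eqref{rate-3}, because $\|\nablah\Gh(t)\cdot\mu\|_{L^p}\leqslant Ct^{-(1-\frac1p)-\frac12}\|\mu\|_{L^p}$.
\end{rem}

We also recover the sharpness statement of \cite{F}.

\begin{cor}\label{cor}
For some Schwartz data, \eqref{lim-3} is false at $p=\infty$.
\end{cor}

Three points make the proof short.
\begin{itemize}
\item[(1)] We use the norm $[f]_t=\|f\|_{L^1(\R^2;V)}+t\|f\|_{L^\infty(\R^2;V)}$, where $V=(L^1\cap L^\infty)(\R_{x_3})$. The heat flow from time $\tau$ to time $t$ is bounded from $[\,\cdot\,]_\tau$ to $[\,\cdot\,]_t$, so all $p$ and all $t$ are handled together.
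\item[(2)] This norm controls $\Lh^\infty\Lv^1$. The faster decay of $u_3$ is therefore a consequence of $\partial_3u_3=-\nablah\cdot\uh$, and is not part of the bootstrap.
\item[(3)] As a result no gain from the pressure kernel is needed. All nonlinear terms except $\partial_3(u_3\uh)$ are collected in one operator, and Theorem \ref{thm1} uses only that its kernel has mass $O(t^{-1/2})$.
\end{itemize}
Several ingredients are borrowed.
From \cite{F} we take the isolation of $\partial_3(u_3\uh)$ and the recovery of the lost vertical derivative by interpolation with the $H^5$ bound.
The inequality behind (2) is applied in \cite{F} to the linear flow, and the mechanism it expresses is that of \cite{XZ}.
The heat kernel formula for the pressure and the splitting in Lemma \ref{lem:asym} are due to Fujigaki and Miyakawa \cite{FM}, and were adapted to \eqref{ANS} in \cite{F}.
Time-weighted norms are standard for parabolic equations; see for instance \cite{Ka}.
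The only result on \eqref{ANS} that we quote is small data global existence in $H^s$ (Proposition \ref{prop:ex}). It says nothing about decay and is also the starting point of \cite{F}.

Section \ref{s2} contains the integral equation, and Sections \ref{s3} and \ref{s4} the linear and nonlinear estimates.
Theorem \ref{thm1} is proved in Section \ref{s5}.
Section \ref{s6} adds one weighted estimate, from which Theorem \ref{thm2} and Corollary \ref{cor} follow in Section \ref{s7}.

\subsection*{Notation}
The letter $C$ denotes absolute constants, $\|\cdot\|_\TV$ is the total variation of a measure on $\R^3$, and $\Lh^p\Lv^q:=L^p(\R^2_{\xh};L^q(\R_{x_3}))$.
Let $V:=(L^1\cap L^\infty)(\R)$ with $\|g\|_V:=\|g\|_{L^1}+\|g\|_{L^\infty}$.
For functions on $\R^3$ we put
\[
\|f\|_p:=\|f\|_{L^p(\R^2_{\xh};V)},\qquad
[f]_t:=\|f\|_1+t\|f\|_\infty\quad(t>0),\qquad [f]_0:=\|f\|_1 .
\]
The usual norm of $L^p(\R^3)$ is always written $\|\cdot\|_{L^p}$.
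All functions measured in $\|\cdot\|_p$ will take values in the separable space $(L^1\cap C_0)(\R)$, so measurability causes no difficulty.

\section{Integral Equations}\label{s2}
Let $u\in C([0,\infty);H^5(\R^3))$ solve \eqref{ANS}, and set
\[
F:=\big(\partial_3(u_3\uh),0\big)=\big(u_3\partial_3\uh-\uh\nablah\cdot\uh,\,0\big).
\]

\begin{prop}\label{prop:int}
For $0\leqslant t_0\leqslant t$ we have $u(t)=e^{(t-t_0)\Deltah}u(t_0)-\D(t_0,t)$, where
\begin{equation}\label{D}
\D(t_0,t):=\int_{t_0}^t\Big\{e^{(t-\tau)\Deltah}F(\tau)+S(t-\tau)(u\otimes u)(\tau)\Big\}\,d\tau .
\end{equation}
Here $S(t)=e^{t\Deltah}Q$ for a fixed matrix Fourier multiplier $Q$, and $S(t)$ is the convolution with a measure, denoted by the same symbol, such that
\begin{equation}\label{S}
\|S(t)\|_\TV+\||\xh|\nablah S(t)\|_\TV\leqslant Ct^{-\frac12}.
\end{equation}
\end{prop}

\begin{proof}
The $i$-th component of $(u\cdot\nabla)u+\nabla P$ is
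\[
\sum_{k=1}^3\partial_k(u_ku_i)+\sum_{k,l=1}^3\partial_i\partial_k\partial_l(-\Delta)^{-1}(u_ku_l).
\]
In each term with at least two vertical derivatives, substitute $\partial_3^2(-\Delta)^{-1}=-1-\Deltah(-\Delta)^{-1}$.
For $i=k=l=3$ this produces $-\partial_3(u_3^2)$, which cancels a term of the first sum.
What remains is $F+Q(u\otimes u)$, where the entries of $Q$ are linear combinations of
\[
\partial_j\quad\text{and}\quad\partial_j\partial_k\partial_l(-\Delta)^{-1},\qquad j,k\in\{1,2\},\ l\in\{1,2,3\}.
\]
Duhamel's formula gives \eqref{D}.

The kernel of $\partial_je^{t\Deltah}$ is $\partial_j\Gh(t,\xh)\delta(x_3)$, which satisfies \eqref{S}.
Let $\Gv$ be the $1$D heat kernel.
Since $|\xi|^{-2}=\int_0^\infty e^{-\sigma|\xi|^2}d\sigma$, the kernel of $e^{t\Deltah}\partial_j\partial_k\partial_l(-\Delta)^{-1}$ is
\[
\int_0^\infty\partial_j\partial_k\partial_l\big\{\Gh(t+\sigma,\xh)\Gv(\sigma,x_3)\big\}\,d\sigma .
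\]
In the $L^1$ norm of the integrand, a horizontal derivative contributes $(t+\sigma)^{-1/2}$, a vertical one $\sigma^{-1/2}$, and the weight $|\xh|$ contributes $(t+\sigma)^{1/2}$.
As $j,k\leqslant2$, both norms in \eqref{S} are at most $C\int_0^\infty(t+\sigma)^{-1}\sigma^{-1/2}d\sigma=C\pi t^{-1/2}$.
\end{proof}

\section{Linear Analysis}\label{s3}
For $t>0$ and $1\leqslant p\leqslant\infty$, H\"older's inequality gives
\begin{equation}\label{holder}
\|f\|_{L^p}\leqslant\|f\|_p\leqslant t^{-(1-\frac1p)}[f]_t,\qquad [fg]_t\leqslant\|f\|_{L^\infty}[g]_t .
\end{equation}
The norms of $f$ in $\Lh^1\Lv^\infty$, $\Lh^\infty\Lv^1$ and $L^\infty$ are bounded by the $L^1$ norms of $\partial_3f$, $\partial_1\partial_2f$ and $\partial_1\partial_2\partial_3f$, respectively. Hence
\begin{equation}\label{emb}
[f]_t\leqslant C(1+t)\|f\|_{W^{3,1}}.
\end{equation}

\begin{lemm}\label{lem:heat}
For $0\leqslant\tau<t$,
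\begin{gather}
[e^{(t-\tau)\Deltah}f]_t\leqslant C\|f\|_1+C\tau\min\big\{\|f\|_\infty,(t-\tau)^{-\frac12}\|f\|_2\big\}\leqslant C[f]_\tau,\label{heat0}\\
[\nablah e^{(t-\tau)\Deltah}f]_t+[S(t-\tau)f]_t\leqslant C(t-\tau)^{-\frac12}[f]_\tau .\label{heat1}
\end{gather}
\end{lemm}

\begin{proof}
Put $\sigma=t-\tau$, so that $[g]_t=\|g\|_1+\sigma\|g\|_\infty+\tau\|g\|_\infty$.
Young's inequality gives $\|e^{\sigma\Deltah}f\|_r\leqslant C\sigma^{-(\frac1p-\frac1r)}\|f\|_p$ for $p\leqslant r$.
Use this with $p=1$ in the first two terms, and with $p=\infty$ or $p=2$ in the third.
This proves \eqref{heat0}.
Convolution with a measure is bounded in $\|\cdot\|_p$ by its total variation, and $S(\sigma)=e^{\frac\sigma2\Deltah}S(\frac\sigma2)$.
So, by \eqref{S}, $S(\sigma)$ obeys the same Young estimates with an extra factor $\sigma^{-1/2}$, as does $\nablah e^{\sigma\Deltah}$.
This proves \eqref{heat1}.
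\end{proof}

The next lemma is the only source of the faster decay of $u_3$.

\begin{lemm}\label{lem:div}
Let $\nabla\cdot U=0$, $t>0$ and $[U_3]_t+[\nablah U_\h]_t<\infty$. Then, for $1\leqslant p,q\leqslant\infty$,
\[
\|U_3\|_{\Lh^p\Lv^q}\leqslant Ct^{-(1-\frac1p)-\frac12(1-\frac1q)}\,[U_3]_t^{\frac1q}\big(t^{\frac12}[\nablah U_\h]_t\big)^{1-\frac1q}.
\]
\end{lemm}

\begin{proof}
For almost every $\xh$ we have $U_3(\xh,\cdot)\in W^{1,1}(\R)$, and so
\begin{equation}\label{vert}
\|U_3(\xh,\cdot)\|_{L^\infty}\leqslant\|\partial_3U_3(\xh,\cdot)\|_{L^1}=\|\nablah\cdot U_\h(\xh,\cdot)\|_{L^1}.
\end{equation}
H\"older's inequality in $x_3$ and then in $\xh$ gives $\|U_3\|_{\Lh^p\Lv^q}\leqslant C\|U_3\|_p^{1/q}\|\nablah U_\h\|_p^{1-1/q}$.
Now apply \eqref{holder}.
\end{proof}

\begin{lemm}\label{lem:gauss}
Let $\omega_t(\xh):=\min\{1,t^{-1/2}|\xh|\}$. For $t>0$ and $0\leqslant\tau\leqslant t/2$,
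\[
\big[e^{(t-\tau)\Deltah}f-\Gh(t)\overline f\,\big]_t\leqslant C\|\omega_tf\|_1+C\frac\tau t\|f\|_1 .
\]
\end{lemm}

\begin{proof}
The function to be estimated is $\int_{\R^2}\{\Gh(t-\tau,\xh-\yh)-\Gh(t,\xh)\}f(\yh,x_3)\,d\yh$.
Measure the expression in braces in the norm $\|\cdot\|_{L^1(\R^2_{\xh})}+t\|\cdot\|_{L^\infty(\R^2_{\xh})}$.
By scaling and the mean value theorem, the result is
\[
\big\|\Gh(1-\tau/t,\cdot-t^{-\frac12}\yh)-\Gh(1,\cdot)\big\|_{(L^1\cap L^\infty)(\R^2)}\leqslant C\omega_t(\yh)+C\tau/t .
\]
Minkowski's inequality finishes the proof.
\end{proof}

We also need two classical moment identities, which are used in \cite{F} as well.

\begin{lemm}\label{lem:mom}
If $u_0\in L^1(\R^3)$ and $\nabla\cdot u_0=0$, then $\overline{u_{0,3}}=0$.
If also $|\xh|u_0\in L^1(\R^3)$, then $\partial_3\overline{\xh u_{0,3}}=\overline{u_{0,\h}}$.
\end{lemm}

\begin{proof}
Let $\ell\in\{1,x_1,x_2\}$ and $\psi_R=\ell\,\chi(\xh/R)$, where $\chi\in C_c^\infty(\R^2)$ equals $1$ near $0$.
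Then $\partial_3\overline{\psi_Ru_{0,3}}=\overline{\nablah\psi_R\cdot u_{0,\h}}$ as distributions on $\R$.
Letting $R\to\infty$ gives $\partial_3\overline{\ell u_{0,3}}=\overline{\nablah\ell\cdot u_{0,\h}}$ by dominated convergence.
For $\ell=1$, the integrable function $\overline{u_{0,3}}$ is thus constant, hence zero.
\end{proof}

\section{Nonlinear Analysis}\label{s4}
In this section $u\in C([0,\infty);H^5(\R^3))$ is a solution of \eqref{ANS}, and for some $A>0$ and $0<T\leqslant\infty$ we assume:
\begin{itemize}
\item[{\bf (A)}] $\|u(t)\|_{H^5}+[u(t)]_t+[\partial_3u(t)]_t+t^{\frac12}[\nablah u(t)]_t\leqslant A$ for $0<t<T$.
\end{itemize}
By the Leibniz rule and the Cauchy--Schwarz inequality,
\begin{equation}\label{W51}
\|fg\|_{W^{5,1}}\leqslant C\|f\|_{H^5}\|g\|_{H^5}.
\end{equation}

\subsection*{Decay Estimates for the Duhamel Terms}
\begin{lemm}\label{lem:nl}
Under {\bf (A)}, the following hold at every time $\tau\in(0,T)$:
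\begin{align}
[u\otimes u]_\tau+[\partial_3(u\otimes u)]_\tau&\leqslant CA^2(1+\tau)^{-1},\label{N1}\\
[F]_\tau+[\nablah(u\otimes u)]_\tau&\leqslant CA^2(1+\tau)^{-\frac32},\label{N2}\\
\|\partial_3^kF\|_1+\tau^{\frac12}\|\partial_3^kF\|_2&\leqslant CA^2(1+\tau)^{-\frac{17}{16}}\qquad(k=0,1).\label{N3}
\end{align}
\end{lemm}

\begin{proof}
For $\tau\leqslant1$, all three follow from \eqref{W51}, \eqref{emb} and \eqref{holder}.
Let $\tau\geqslant1$.
By {\bf (A)} and Lemma \ref{lem:div}, $\|u\|_{L^\infty}\leqslant A\tau^{-1}$ and $\|u_3\|_{L^\infty}\leqslant CA\tau^{-3/2}$.
The product rule in \eqref{holder} gives \eqref{N1} and
\[
[F]_\tau+[\nablah(u\otimes u)]_\tau\leqslant\|u_3\|_{L^\infty}[\partial_3u]_\tau+C\|u\|_{L^\infty}[\nablah u]_\tau\leqslant CA^2\tau^{-\frac32}.
\]
This is \eqref{N2}, and it implies \eqref{N3} for $k=0$.

For $k=1$, let $W:=(L^2\cap L^\infty)(\R)\supset V$ and $\|f\|_{p,W}:=\|f\|_{L^p(\R^2_{\xh};W)}$.
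H\"older's inequality gives
\begin{equation}\label{prod}
\|fg\|_1+\tau^{\frac12}\|fg\|_2\leqslant N(f)\|g\|_{2,W},\qquad N(f):=\|f\|_{2,W}+\tau^{\frac12}\|f\|_{\infty,W}.
\end{equation}
By \eqref{holder}, and by Lemma \ref{lem:div} with $p,q\in\{2,\infty\}$,
\[
N(u)+N(\partial_3u)\leqslant CA\tau^{-\frac12},\qquad N(u_3)\leqslant CA\tau^{-\frac34},\qquad\|\partial_3u_3\|_2\leqslant C\|\nablah u\|_2\leqslant CA\tau^{-1}.
\]
The Gagliardo--Nirenberg inequality $\|g'\|_W\leqslant C\|g\|_{L^2(\R)}^{5/8}\|g\|_{H^4(\R)}^{3/8}$ and H\"older's inequality in $\xh$ give $\|\partial_3^2f\|_{2,W}\leqslant C\|\partial_3f\|_{L^2}^{5/8}\|f\|_{H^5}^{3/8}$.
Therefore
\[
\|\partial_3^2u\|_{2,W}\leqslant CA\tau^{-\frac5{16}},\qquad\|\partial_3^2u_3\|_{2,W}\leqslant CA\tau^{-\frac58}.
\]
Apply \eqref{prod} to the three terms of
$\partial_3F_\h=u_3\,\partial_3^2\uh+2\,\partial_3\uh\,\partial_3u_3+\uh\,\partial_3^2u_3$.
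The resulting bound is
\[
CA^2\big(\tau^{-\frac34-\frac5{16}}+\tau^{-\frac12-1}+\tau^{-\frac12-\frac58}\big)\leqslant CA^2\tau^{-\frac{17}{16}}.\qedhere
\]
\end{proof}

\begin{lemm}\label{lem:duh}
Under {\bf (A)}, for $0<t<T$,
\begin{gather}
[\D(0,t)]_t+[\partial_3\D(0,t)]_t+t^{\frac12}[\nablah\D(0,t)]_t\leqslant CA^2,\label{D1}\\
[\nablah\D(t/2,t)]_t\leqslant CA^2t^{-1}.\label{D2}
\end{gather}
\end{lemm}

\begin{proof}
For $k=0,1$, combine \eqref{heat0} with \eqref{N3}, and \eqref{heat1} with \eqref{N1}:
\[
[\partial_3^k\D(0,t)]_t\leqslant CA^2\int_0^t\Big\{(1+\tau)^{-\frac{17}{16}}+(t-\tau)^{-\frac12}\tau^{-\frac12}\Big\}\,d\tau\leqslant CA^2 .
\]
In $\nablah\D$, let the derivative fall on the heat kernel in the first term of \eqref{D} and on $u\otimes u$ in the second.
Then \eqref{heat1} and \eqref{N2} give
\[
[\nablah\D(t_0,t)]_t\leqslant CA^2\int_{t_0}^t(t-\tau)^{-\frac12}(1+\tau)^{-\frac32}\,d\tau .
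\]
The integral over $(0,t/2)$ is at most $Ct^{-1/2}$, and that over $(t/2,t)$ is at most $C(1+t)^{-1}$.
\end{proof}

\subsection*{Asymptotic Expansion}
\begin{lemm}\label{lem:asym}
Assume {\bf (A)} with $T=\infty$ and $\|u_0\|_1<\infty$, and let $m:=\overline{u_0}-\int_0^\infty\overline F(\tau)\,d\tau=(m_\h,0)$. For $t\geqslant1$,
\[
[u(t)-\Gh(t)m]_t\leqslant C\|\omega_tu_0\|_1+C\int_0^{t/2}\|\omega_tF(\tau)\|_1\,d\tau+CA^2t^{-\frac12}\log(2+t).
\]
\end{lemm}

\begin{proof}
The integral defining $m$ converges in $V$ by \eqref{N2}, and $m_3=0$ by Lemma \ref{lem:mom}.
By Proposition \ref{prop:int},
\begin{align*}
u(t)-\Gh(t)m={}&\big\{e^{t\Deltah}u_0-\Gh(t)\overline{u_0}\big\}-\int_0^{t/2}\big\{e^{(t-\tau)\Deltah}F-\Gh(t)\overline F\big\}\,d\tau\\
&-\int_{t/2}^te^{(t-\tau)\Deltah}F\,d\tau+\Gh(t)\int_{t/2}^\infty\overline F\,d\tau-\int_0^tS(t-\tau)(u\otimes u)\,d\tau .
\end{align*}
Apply Lemma \ref{lem:gauss} to the first line, noting that $\int_0^{t/2}\frac\tau t\|F\|_1d\tau\leqslant CA^2t^{-1/2}$ by \eqref{N2}.
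By Lemma \ref{lem:heat}, \eqref{N1} and \eqref{N2}, the second line contributes at most
\[
CA^2\int_{t/2}^\infty(1+\tau)^{-\frac32}d\tau+CA^2\int_0^t(t-\tau)^{-\frac12}(1+\tau)^{-1}d\tau\leqslant CA^2t^{-\frac12}\log(2+t).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s5}
We quote the following consequence of the energy method.

\begin{prop}[\cite{JWY}]\label{prop:ex}
For each integer $s\geqslant2$ there are $\delta_0(s),C_s>0$ such that, if $\nabla\cdot u_0=0$ and $\|u_0\|_{H^s}\leqslant\delta_0(s)$, then \eqref{ANS} has a unique solution $u\in C([0,\infty);H^s(\R^3))$, and $\|u(t)\|_{H^s}\leqslant C_s\|u_0\|_{H^s}$ for all $t\geqslant0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $0<\eps:=\|u_0\|_{X^s}\leqslant\min\{1,\delta_0(s),\delta_0(5)\}$.
Proposition \ref{prop:ex}, applied with the indices $s$ and $5$, gives a unique solution $u\in C([0,\infty);H^s)$, and $\|u(t)\|_{H^5}\leqslant C\eps$.

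\medskip\noindent{\bf Step 1. (Continuity in $X^s$)}
By \eqref{W51}, $u\otimes u$ and $F$ belong to $C([0,\infty);W^{4,1})$.
The operators $S(\sigma)$, $\sigma>0$, are strongly continuous on $W^{4,1}$, with norm at most $C\sigma^{-1/2}$.
Substituting $\sigma=t-\tau$ in \eqref{D} and using dominated convergence, we get
\[
v(t):=u(t)-e^{t\Deltah}u_0=-\D(0,t)\in C([0,\infty);W^{4,1}),\qquad v(0)=0 .
\]
The space $W^{4,1}$ embeds in $L^1(\R^2;W^{1,1}\cap W^{1,\infty})$, on which $e^{t\Deltah}$ is strongly continuous.
Hence $u\in C([0,\infty);X^s)$.

\medskip\noindent{\bf Step 2. (Decay)}
By Step 1 and \eqref{emb}, the function
\[
M(T):=\eps+\sup_{0<t<T}\big([v(t)]_t+[\partial_3v(t)]_t+t^{\frac12}[\nablah v(t)]_t\big)
\]
is finite and continuous, and $M(0+)=\eps$.
Since $\|u_0\|_1+\|\partial_3u_0\|_1\leqslant C\eps$, Lemma \ref{lem:heat} with $\tau=0$ bounds the same three norms of $e^{t\Deltah}u_0$ by $C\eps$.
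Thus {\bf (A)} holds with $A=CM(T)$, and \eqref{D1} yields
\[
M(T)\leqslant\eps+C_1M(T)^2
\]
with an absolute constant $C_1$.
Put $\delta_1:=\min\{1,\delta_0(s),\delta_0(5),1/(8C_1)\}$.
If $\eps\leqslant\delta_1$, then $M$ cannot take the value $2\eps$, so $M<2\eps$ everywhere.
Hence
\begin{equation}\label{main}
\text{{\bf (A)} holds with $T=\infty$ and $A=C\eps$.}
\end{equation}

Together with \eqref{holder}, this gives \eqref{dec-h}, and also \eqref{dec-3} for $p=1$.
Lemma \ref{lem:div} with $q=p$ gives \eqref{dec-3} for $\alphah=0$.
Finally, Proposition \ref{prop:int} with $t_0=t/2$ and \eqref{D2} give
\[
\|\nablah u_3(t)\|_{L^\infty}\leqslant Ct^{-\frac12}\|u_3(t/2)\|_{L^\infty}+t^{-1}[\nablah\D(t/2,t)]_t\leqslant C\eps t^{-2}.
\]
Interpolation with $p=1$ completes the proof of \eqref{dec-3}.

\medskip\noindent{\bf Step 3. (Profiles)}
We have $0\leqslant\omega_t\leqslant1$, $\omega_t\to0$ pointwise as $t\to\infty$, and $\int_0^\infty\|F\|_1d\tau<\infty$.
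So Lemma \ref{lem:asym} and dominated convergence show that $[u(t)-\Gh(t)m]_t\to0$.
By \eqref{holder}, the horizontal components give \eqref{lim-h}.
The third component gives $[u_3(t)]_t\to0$, whence, by Lemma \ref{lem:div} and \eqref{main},
\[
t^{\frac32(1-\frac1p)}\|u_3(t)\|_{L^p}\leqslant C[u_3(t)]_t^{\frac1p}\eps^{1-\frac1p}\to0\qquad(p<\infty).
\]
Since $\overline{u_{0,3}}=0$, this is \eqref{lim-3}.
\end{proof}

\section{An Additional Estimate for the Solution}\label{s6}
From now on $u$ is the solution of Theorem \ref{thm1}, and $\teps:=\|u_0\|_{\widetilde{X^s}}<\infty$.
In view of Lemma \ref{lem:asym}, a rate of convergence requires only a first moment of $F$.
We obtain it by putting the weight on $\nablah u$.

\begin{prop}\label{prop:weight}
There is $\delta_2\in(0,\delta_1]$ such that, if $\eps\leqslant\delta_2$, then
\[
\||\xh|F(t)\|_1\leqslant C\teps\,t^{-\frac12}(1+t)^{-\frac12}\qquad(t>0).
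\]
\end{prop}

\begin{proof}
Fix $R>0$ and put
\[
\phi:=\min\{|\xh|,R\},\qquad B(t):=\|\phi\nablah u(t)\|_1,\qquad\Lambda:=\sup_{t>0}\frac{B(t)}{1+t^{-1/2}} .
\]
Then $\Lambda<\infty$ by \eqref{main}. No constant below depends on $R$.

We claim that at each time $\tau>0$,
\begin{equation}\label{wN}
\|\phi F\|_1+\|\phi\nablah(u\otimes u)\|_1\leqslant C\eps\frac{B(\tau)+\eps}{1+\tau}\leqslant C\eps(\Lambda+\eps)\tau^{-\frac12}(1+\tau)^{-\frac12}.
\end{equation}
Since $\|u\|_{L^\infty}\leqslant C\eps(1+\tau)^{-1}$, only the term $u_3\partial_3\uh$ of $F$ needs attention.
For $\tau\geqslant1$, \eqref{vert} and \eqref{main} give
\[
\|\phi u_3\partial_3\uh\|_1\leqslant\|\phi u_3\|_{\Lh^1\Lv^\infty}\|\partial_3u\|_\infty\leqslant C\eps\tau^{-1}B(\tau).
\]
For $\tau\leqslant1$, apply the Sobolev inequality $\|g\|_{L^2(\R^2)}\leqslant C\|\nablah g\|_{L^1(\R^2)}$ to $g(\xh)=\|\phi u_3(\xh,\cdot)\|_V$.
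As $|\nablah\phi|\leqslant1$, we obtain
\[
\|\phi u_3\partial_3\uh\|_1\leqslant\|\phi u_3\|_2\|\partial_3u\|_{\Lh^2\Lv^\infty}\leqslant C\eps\|\nablah(\phi u_3)\|_1\leqslant C\eps(B(\tau)+\eps).
\]
This proves \eqref{wN}.

Because $|\phi(\xh)-\phi(\yh)|\leqslant|\xh-\yh|$, every finite measure $a$ satisfies
\[
\|\phi\,(a*f)\|_1\leqslant\|a*(\phi f)\|_1+\||\xh|a\|_\TV\|f\|_1 .
\]
Take for $a$ the kernels of $\nablah e^{t\Deltah}$ and $\nablah S(t)$.
In the second case, write $a*(\phi f)=S(t)\nablah(\phi f)$ and use \eqref{S}.
We get
\begin{align*}
\|\phi\nablah e^{t\Deltah}f\|_1&\leqslant C\|f\|_1+Ct^{-\frac12}\|\phi f\|_1,\\
\|\phi\nablah S(t)f\|_1&\leqslant Ct^{-\frac12}\big(\|f\|_1+\|\phi\nablah f\|_1\big).
\end{align*}
Insert these in the integral equation with $t_0=0$.
By \eqref{N1}, \eqref{N2} and \eqref{wN},
\[
B(t)\leqslant C\teps\,(1+t^{-\frac12})+C\eps^2+C\eps(\Lambda+\eps)\int_0^t(t-\tau)^{-\frac12}\tau^{-\frac12}\,d\tau .
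\]
Thus $\Lambda\leqslant C_2(\teps+\eps\Lambda)$ with an absolute constant $C_2$.
If $\eps\leqslant\delta_2:=\min\{\delta_1,1/(2C_2)\}$, then $\Lambda\leqslant2C_2\teps$.
Now let $R\to\infty$ in \eqref{wN}.
\end{proof}

\section{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}\label{s7}
\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\omega_t\leqslant t^{-1/2}|\xh|$, Lemma \ref{lem:asym} and Proposition \ref{prop:weight} give
\begin{equation}\label{rate}
[u(t)-\Gh(t)m]_t\leqslant C\teps\,t^{-\frac12}\log(2+t)\qquad(t\geqslant1).
\end{equation}
By \eqref{holder}, this implies \eqref{rate-h}.

Next, $\|u_3\uh\|_1\leqslant\|u_3\|_{L^\infty}\|u\|_1\leqslant C\eps^2(1+\tau)^{-3/2}$, so $\|\mu\|_V\leqslant C\teps$.
Lemma \ref{lem:mom} shows that $\partial_3\mu=m_\h$.
The field
\[
U(t):=\big(\uh(t)-\Gh(t)m_\h,\ u_3(t)+\nablah\Gh(t)\cdot\mu\big)
\]
is therefore divergence free.
By \eqref{rate} and $[\nablah\Gh(t)\cdot\mu]_t\leqslant Ct^{-1/2}\|\mu\|_V$, we have $[U(t)]_t\leqslant C\teps\,t^{-1/2}\log(2+t)$ for $t\geqslant1$.
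Moreover, $U_\h(t)=e^{\frac t2\Deltah}U_\h(t/2)-\D_\h(t/2,t)$.
Hence \eqref{heat1} and \eqref{D2} give, for $t\geqslant2$,
\[
t^{\frac12}[\nablah U_\h(t)]_t\leqslant C[U_\h(t/2)]_{t/2}+C\eps^2t^{-\frac12}\leqslant C\teps\,t^{-\frac12}\log t .
\]
Lemma \ref{lem:div} with $q=p$ now yields \eqref{rate-3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{rate-3} and scaling, $t^{3/2}\|u_3(t)\|_{L^\infty}$ converges to $\|\partial_1\Gh(1)\|_{L^\infty}\|\mu\|_{L^\infty}$.
Take the datum $u_0=\eta\,(0,-x_3,x_2)e^{-|x|^2}$ used in \cite{F}.
Then $\mu=\eta\,(0,\frac\pi2e^{-x_3^2})+O(\eta^2)$ in $L^\infty$, so $\mu\neq0$ for small $\eta>0$.
\end{proof}

\end{document}
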